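\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{On Concave Fillings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{concave filling, open book, Reeb flow}

\begin{abstract}
We give an elementary proof of the theorem of Etnyre and Honda that a closed
contact 3-manifold has infinitely many concave symplectic fillings, even up to
blowing up and down. The main step is a direct construction of a supporting
open book from the Reeb flow.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to show that concave fillings can be built with
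very little machinery. We use no convex surfaces, no $h$-principle, no
Legendrian surgery and no complex geometry.

Throughout, $M$ is a closed, connected, oriented 3-manifold, $\xi=\ker\alpha$
is a positive contact structure, and $R$ is the Reeb field of $\alpha$. A
\emph{concave filling} of $(M,\xi)$ is a compact symplectic 4-manifold
$(X,\Omega)$ with $\partial X=-M$, such that near the boundary $\Omega$ has a
primitive which induces $\xi$ on $M$ and whose Liouville field points inward.
Our goal is the following result, Theorem~1.3 of Etnyre and Honda \cite{EH}.

\begin{thm}\label{caps}
Every $(M,\xi)$ has concave fillings with arbitrarily large $b_2^+$. In
particular it has infinitely many, no two of which are diffeomorphic or become
so after blow-ups and blow-downs.
\end{thm}

Etnyre and Honda start from Giroux's theorem that supporting open books exist
\cite{Gi}. They deduce that there is a Stein cobordism to a Stein fillable
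manifold, cap the latter using Lisca--Mati\'c \cite{LM}, and take fiber sums
with elliptic surfaces. Kasuya and Oba \cite{KO} recently pointed out and
repaired a gap in the last step; see also \cite{EMM}. Other constructions are
due to Gay \cite{Gay}, Eliashberg \cite{El} and Ding--Geiges \cite{DG}, and in
higher dimensions to Conway--Etnyre \cite{CE} and Lazarev \cite{La}.

All the 3-dimensional proofs we know rest on Giroux's theorem or on the
classification of overtwisted contact structures, and that is where their
difficulty lies. Giroux's theorem is itself proved by convex surface theory or
by approximately holomorphic methods. Our main observation is that it has a
short direct proof. Call a smooth complex function $f$ on an open subset of $M$
\emph{adapted} to $\alpha$ if
\begin{itemize}
\item $d\arg f(R)>0$ wherever $f\ne0$, and
\item on a neighborhood of its zero set $f=wh$, where $h$ is nowhere zero,
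$d\arg h(R)>0$, and $w=x+iy$ satisfies $dx\wedge dy=d\alpha$.
\end{itemize}
We regard $w$ as part of the data. Note that $dw(R)=0$.

\begin{thm}\label{book}
Every $(M,\xi)$ has a contact form with an adapted function $f\colon M\to\C$.
\end{thm}

The level sets of $\arg f$ are then the pages of a supporting open book. To
find $f$, we concentrate $d\alpha$ on finitely many Reeb segments. This
produces $f$ outside some Darboux boxes. Inside each box we join the loose ends
by a braid, and twist the flow until $\arg f$ can increase along it.
Theorem~\ref{caps} follows by attaching handles along the binding and gluing on
a surface bundle, whose base can have arbitrarily large genus.

Several of the ideas have earlier sources. The closest relative of
Section~\ref{segments} is the work of Colin, Dehornoy, Hryniewicz and Rechtman
\cite{CDHR}, who obtain Birkhoff sections by approximating the Liouville
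measure by periodic orbits. Their argument depends on embedded contact
homology. Since we may change the contact form, segments are enough for us.
Obtaining an open book from a function whose argument turns along the Reeb flow
is an idea of Giroux and Mohsen \cite{Gi}. Passing from closed 1-forms to
fibrations goes back to Schwartzman \cite{Sc} and Tischler \cite{Ti}, and disk
maps are suspended to Reeb flows in \cite{ABHS,AGZ}. Section~\ref{fillings}
follows the plan of Eliashberg \cite{El}, with Wendl's higher genus handles
\cite{We}. Surface bundles also appear in \cite{El}, by way of a result of
Kotschick and Morita on area-preserving diffeomorphisms. We avoid that result
by keeping track of sections. The Stein cobordisms of \cite{EH}, including
those starting at overtwisted manifolds, are neither used nor reproved here.

Besides the theorems of Darboux and Gray \cite{Ge}, we quote two standard facts.
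\begin{enumerate}
\item[(A)] Two symplectic 4-manifolds can be glued along boundary components by
any orientation-reversing diffeomorphism which matches the restrictions of the
symplectic forms. See \cite{Go} or \cite[\S3]{El}.
\item[(B)] For a closed, connected, oriented surface of genus at least 3 with
finitely many marked points, the mapping class group fixing each marked point
is perfect \cite[Theorem~5.2]{FM}.
\end{enumerate}

\section{Reeb segments}\label{segments}

Here we replace $\alpha$ by a closed form with poles along Reeb segments. Write
$R^t$ for the Reeb flow. In the plane we use the polar angle $\varphi$ and
$\rho=r^2/2$, so that $\alpha=dz+\rho\,d\varphi$ and $R=\partial_z$ in a
Darboux chart. A \emph{round disk} is a set $\{\rho\le\rho_0,\ z=0\}$ in some
such chart. Translations of the plane lift to affine maps preserving
$dz+\rho\,d\varphi$. So each point of a chart is the center of a round disk of
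any small radius, whose vertical projection is a disk of that radius.

\begin{lem}\label{disks}
There are a finite disjoint union $F$ of round disks and a smooth function
$u\colon F\to[0,1]$, vanishing near $\partial F$, such that every Reeb segment
of duration $2$ meets $\{u=1\}$.
\end{lem}

\begin{proof}
Cover $M$ by finitely many closed coordinate cubes of side less than 1 in
Darboux charts, and treat them in turn. The disks already chosen meet each
vertical segment of the current cube in a finite set. By compactness there is
an $\epsilon>0$ such that each vertical segment contains an interval of length
$\epsilon$ at distance more than $\epsilon$ from those disks.

Divide the base of the cube into a grid of mesh $\delta$, and color the
vertices $j=0,1,2,3$ by the parities of their two indices. Over a vertex of
color $j$, take the round disk of radius $0.9\delta$ centered at a point of the
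interval with height $j\epsilon/4$ modulo $\epsilon$. Disks of the same color
have disjoint projections. For small $\delta$, disks of different colors are
separated by height, and all miss the earlier disks. Let $u=1$ on the
concentric disks of radius $0.8\delta$. Their projections cover the base, so
each point of the cube is within time 1 of $\{u=1\}$.
\end{proof}

We orient $F$ by $d\alpha$, and meridians of orbits as boundaries of small
disks on which $d\alpha>0$.

\begin{prop}\label{closed}
There are a compact set $F'\subset\Int F$, a finite union
$A\subset M\setminus\partial F$ of Reeb segments with endpoints in $F'$, and a
closed 1-form $\eta$ on $M\setminus(F'\cup A)$ such that $\eta(R)=1$, $\eta$ is
positive along $\partial F$, and $\eta$ has positive periods on small meridians
of $A\setminus F$.
\end{prop}

\begin{proof}
Consider the space of segments from $\Int F$ to itself,
\[
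\cS=\{(x,t)\in\Int F\times(0,\infty): R^tx\in\Int F\}.
\]
It is a surface, and $(x,t)\mapsto x$ is a local diffeomorphism, which pulls
$d\alpha$ back to an area form $\omega$. Set $u=0$ off $F$, and give a segment
the weight
\[
\mu(x,t)=u(x)\,u(R^tx)\prod_{0<s<t}\bigl(1-u(R^sx)\bigr).
\]
(If orbits are cut at each crossing of $F$ with probability $u$, this is the
probability that the segment is one of the pieces.) The function $\mu$ is
smooth, since crossings are transverse and $u=0$ near $\partial F$. It has
compact support, since it vanishes for $t>2$.

The segments through a point $y\notin\supp u$, counted with multiplicity, have
total weight 1. Indeed, let $u_1,u_2,\dots$ be the values of $u$ at the
successive crossings after $y$. The total weight is the product of
$\sum_ju_j\prod_{i<j}(1-u_i)$ and the analogous sum for the crossings before
$y$. Each sum telescopes to 1, because some $u_j$ equals 1.

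Now let $\beta$ be a form on $\cS$ supported in a compact set
$C\supset\supp\mu$, and let $F'\subset\Int F$ consist of $\supp u$ and the
endpoints of the segments in $C$. Pull $\beta$ back to
$\{(x,t,s):(x,t)\in\cS,\ 0<s<t\}$ and push it forward by the local
diffeomorphism $(x,t,s)\mapsto R^sx$, summing over preimages. On
$M\setminus F'$ the result $\beta^\sharp$ is locally a finite sum of smooth
forms. There we have $\iota_R\beta^\sharp=0$ and
$d(\beta^\sharp)=(d\beta)^\sharp$. As the flow preserves $d\alpha$, the
previous paragraph gives
\[
(\mu\omega)^\sharp=d\alpha .
\]

The segments meeting $\partial F$ form a closed set $\Gamma\subset\cS$. It lies
in a countable union of curves, so it has measure zero. Take $C$ and $\beta$
from Lemma~\ref{poles} below with $\sigma=\mu\omega$, let $A$ be the union of
the segments $p_i$, and put
\[
\eta=\alpha-\beta^\sharp .
\]
Then $d\eta=0$ and $\eta(R)=1$. Shrinking a meridian shows that its period is a
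nonempty sum of the numbers $m_i$. At points of $\partial F$ only the values of
$\beta$ on $\Gamma$ contribute to $\beta^\sharp$, so $\beta^\sharp=O(\epsilon)$
there, since $C$ is fixed. As $\alpha$ is positive along $\partial F$, so is
$\eta$ for small $\epsilon$.
\end{proof}

\begin{lem}\label{poles}
Let $\sigma\ge0$ be a compactly supported 2-form on an oriented Riemannian
surface, and $\Gamma$ a closed set of measure zero. There is a compact set
$C\supset\supp\sigma$ with the following property. For each $\epsilon>0$, the
form $\sigma$ has a primitive $\beta$ on the complement of finitely many points
$p_i\in C\setminus\Gamma$, such that $\beta=0$ outside $C$, $|\beta|<\epsilon$
on $\Gamma$, and the integral of $\beta$ over a circle shrinking to $p_i$ tends
to a negative number $-m_i$.
\end{lem}

\begin{proof}
By a partition of unity we may work in $\C$, with $\sigma$ supported in
$\Delta=\{|\zeta|\le1/2\}$ and $C=\{|\zeta|\le2\}$. Let
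$\chi\colon\C\to[0,1]$ be a cutoff supported in $C$ and equal to 1 on the unit
disk. For $p\in\Delta$ set
\[
\kappa_p=\tfrac1{2\pi}\,d\arg\bigl(\zeta-\chi(\zeta)p\bigr).
\]
Then $d\kappa_p$ is the unit mass at $p$,
$|\kappa_p(\zeta)|=O(1/|\zeta-p|)$, and $\kappa_p$ is independent of $p$
outside $C$. Given a measurable partition
$\Delta=\Delta_0\sqcup\dots\sqcup\Delta_l$ and points
$p_i\in\Delta\setminus\Gamma$, the form
\[
\beta=\sum_i\int_{p\in\Delta_i}(\kappa_p-\kappa_{p_i})\,\sigma(p)
\]
has every property except the bound, with $m_i=\int_{\Delta_i}\sigma$. (Points
with $m_i=0$ are discarded.)

For the bound, fix $p_0$ and let $\Delta_0$ be an open neighborhood of
$\Gamma\cap\Delta$ in $\Delta$. Since $1/|\zeta|$ is locally integrable, the
term $i=0$ is less than $\epsilon/2$ on $\Gamma$ if $\Delta_0$ has small area.
On the compact set $(\Delta\setminus\Delta_0)\times(\Gamma\cap C)$ the map
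$(p,\zeta)\mapsto\kappa_p(\zeta)$ is uniformly continuous. So the other terms
total less than $\epsilon/2$ if the other $\Delta_i$ have small diameter and
$p_i\in\Delta_i$.
\end{proof}

\section{Open books}\label{books}

We first describe the zero set $K$ of an adapted function $f\colon M\to\C$. Put
$\theta=\arg f$ and $S^1=\R/2\pi\Z$. The set $K$ is nonempty, since otherwise
$d\theta\wedge d\alpha$ would be an exact volume form. As $w$ is a submersion,
each component of $K$ has a solid torus neighborhood $V$ which $w$ fibers over
a disk, with closed Reeb orbits as fibers. On these fibers $\arg h$ is
increasing, of some degree $q\ge1$. Hence $\arg h=qt$ for a map
$t\colon V\to S^1$, and $(w,t)$ are coordinates on $V$. Using $(\rho,\varphi)$
in the $w$-plane, we have
\begin{equation}\label{normal}
d\alpha=d\rho\wedge d\varphi,\qquad\theta=\varphi+qt\qquad\text{on }V.
\end{equation}
Thus $(K,\theta)$ is an open book, with $R$ positively tangent to the binding
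and positively transverse to the pages.

We construct $f$ in two stages. A \emph{box} is a set $D\times[-a,a]$ in a
Darboux chart, where $D=\{\rho\le\rho_0\}$. Its \emph{side} is
$\partial D\times[-a,a]$.

\begin{prop}\label{outside}
There are a finite disjoint union $B$ of boxes and a function $f$, defined and
adapted to $\alpha$ near $M\setminus\Int B$, such that $f\neq0$ and
$\partial_\varphi\arg f>0$ on the sides of the boxes.
\end{prop}

\begin{proof}
Take $A$ and $\eta$ from Proposition~\ref{closed}. Thicken $F$ to disjoint
boxes $B=F\times[-a,a]$, so thin that their sides miss $A$ and
$\eta(\partial_\varphi)>0$ on them. Then $A\setminus\Int B$ consists of
finitely many disjoint arcs, each running from the top of a box to the bottom
of a box. Surround them by thin disjoint flow tubes. On each tube use the flow
time $t$ and a flow-invariant coordinate $w=x+iy$, ranging over a disk, with
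$dx\wedge dy=d\alpha$.

Let $M_0$ be the closure of the complement of the boxes and tubes. It is a
compact manifold with corners, and $\eta$ is closed near it. Add a $C^0$-small
closed form to make the periods of $\eta$ rational, and multiply by a suitable
positive constant. The result is $d\theta$ for an $S^1$-valued function
$\theta$ near $M_0$. It still increases along $R$, increases along
$\partial_\varphi$ on the sides of the boxes, and has positive degree on the
meridians of the tubes. Set $f=e^{i\theta}$ near $M_0$.

For a tube where this degree is $n$, choose a polynomial $Q(w)$ of degree $n$
with simple roots, all inside the disk. Near the side of the tube
$f=Q(w)e^g$, where $g$ is single-valued and $\partial_t\im g>0$. Extend $g$
over the tube as $\chi(w)g+(1-\chi(w))it$, where $\chi$ is a cutoff equal to 1
near the side. This keeps $\partial_t\im g>0$, so $Q(w)e^g$ is adapted, with
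coordinate $w-w_j$ near a root $w_j$.
\end{proof}

\begin{prop}\label{inside}
Let $B=D\times[-a,a]$ be a box. Let $f$ be adapted to $\alpha$ near
$\partial B$, with $f\ne0$ and $\partial_\varphi\arg f>0$ on the side. Then
$\alpha$ can be deformed through contact forms, fixed near $\partial B$, so
that the germ of $(f,w)$ along $\partial B$ has an adapted extension to $B$.
\end{prop}

\begin{proof}
Let $H$ be a function with compact support in $\Int B$. View it as a
Hamiltonian on $D$ with time $z$, using the convention
$\iota_X(d\rho\wedge d\varphi)=dH_z$. Let $\psi_z$ be its isotopy, with
$\psi_{-a}=\mathrm{id}$. Put $\Psi(x,z)=(\psi_z(x),z)$ and
$\alpha_H=\alpha+H\,dz$. Direct computation gives
\begin{equation}\label{suspend}
\alpha_H\wedge d\alpha_H=(1+H-\rho\,\partial_\rho H)\,\alpha\wedge d\alpha,
\qquad\Psi^*d\alpha_H=d\rho\wedge d\varphi .
\end{equation}
So if $H-\rho\,\partial_\rho H\ge0$, the forms $\alpha_{sH}$, $0\le s\le1$, are
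contact, and the Reeb field of $\alpha_H$ is a positive multiple of
$\Psi_*\partial_z$.

\smallskip
\emph{Step 1: joining the zeros.} Let $f_\pm$ and $w_\pm$ be the restrictions
of $f$ and $w$ to $z=\pm a$. The functions $f_\pm$ have the same winding number
$n\ge1$ on $\partial D$, and their zeros are nondegenerate and positive. So
each has exactly $n$ zeros. Say that $H$ is \emph{matching} if $\psi_a$ takes
the zeros of $f_-$ to those of $f_+$, with $w_+\circ\psi_a=w_-$ near them.
Matching Hamiltonians exist. First move the points into place. Then note that
an area-preserving germ fixing a point is joined to its linear part by
rescaling, and from there to the identity in $SL_2(\R)$, and cut off the
Hamiltonian of this path.

If $H$ is matching, then $f(\Psi(x,z))/f_-(x)$ is smooth and nowhere zero near
the sphere $\partial B$. Hence
\[
f(\Psi(x,z))=f_-(x)\,e^{g(x,z)},\qquad\partial_z\im g>0
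\qquad\text{near }\partial B
\]
for some smooth $g$. Put $\Theta_H(x)=\im g(x,a)-\im g(x,-a)$. This function on
$D$ is positive near $\partial D$.

\smallskip
\emph{Step 2: twisting.} We find a matching $H$ with $\Theta_H>0$ and
$H-\rho\,\partial_\rho H\ge0$ everywhere. Start with any matching $G$. Choose
$\rho_1<\rho_0$ so that $G$ is supported in $\{\rho<\rho_1\}$, and so that
$f_\pm\ne0$, $\Theta_G>0$ and $\partial_\varphi\arg f_+>0$ for $\rho\ge\rho_1$.
Let $b(\rho)\ge0$ equal 1 for $\rho\le\rho_1$ and vanish near $\rho_0$, and put
$c(\rho)=\int_\rho^{\rho_0}b$. Let $k(z)$ be nondecreasing, equal to 0 near
$-a$ and to $2\pi$ near $a$, with $k'>0$ on $\supp G$. For a positive integer
$N$, the twist
\[
\tau_z(\rho,\varphi)=\bigl(\rho,\ \varphi+Nk(z)b(\rho)\bigr)
\]
is generated by $Nk'c$. The isotopy of $G$, composed on the left with $\tau_z$,
is therefore generated by
\[
H=Nk'c+G\circ\tau_z^{-1}.
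\]
This $H$ is matching, since $\tau_a$ is the identity for $\rho\le\rho_1$.

On the annulus $\rho\ge\rho_1$ the twist moves points in a direction in which
$\arg f_+$ increases. So $\Theta_H\ge\Theta_G>0$ there, and
$\Theta_H-\Theta_G=2\pi nN$ on its inner circle. On the disk $\rho\le\rho_1$
this difference is continuous with values in $2\pi\Z$, so it equals $2\pi nN$
throughout. Thus $\Theta_H>0$ for large $N$. Moreover $\tau_z$ is a rigid
rotation on that disk, so
\[
H-\rho\,\partial_\rho H
=Nk'\,(c+\rho b)+(G-\rho\,\partial_\rho G)\circ\tau_z^{-1}.
\]
The second term is bounded independently of $N$. The first is nonnegative, and
is at least a fixed positive multiple of $N$ where the second is nonzero. So
the sum is nonnegative for large $N$.

\smallskip
\emph{Step 3: extending.} Since $\Theta_H>0$, the germ of $g$ along
$\partial B$ extends to $B$ with $\partial_z\im g>0$. Indeed, this is possible
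near each vertical segment, and the extensions can be patched by a partition of
unity on $D$. By \eqref{suspend}, the function $(f_-e^g)\circ\Psi^{-1}$ is
adapted to $\alpha_H$, with $w(\Psi(x,z))=w_-(x)$. Both functions agree with
the given ones near $\partial B$.
\end{proof}

Apply Proposition~\ref{inside} to each box of Proposition~\ref{outside}. By
Gray's theorem the new contact structure is isotopic to $\xi$, and pulling back
by the isotopy proves Theorem~\ref{book}.

\section{Concave fillings}\label{fillings}

The fillings of Theorem~\ref{caps} are made of two pieces. They meet along what
we call a \emph{marked fibration} $(Y,\omega)$. This is a bundle $Y\to S^1$
with closed connected fiber of genus at least 3, together with a closed 2-form
$\omega$ which is an area form on each fiber and whose class is Poincar\'e dual
to a real linear combination of disjoint sections.

\begin{lem}\label{handles}
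There is a compact symplectic manifold $(W,\Omega)$ with $\partial W=Y-M$,
where $(M,\xi)$ is a concave end and $(Y,\Omega|_Y)$ is a marked fibration.
\end{lem}

\begin{proof}
Take $\alpha$ and $f$ from Theorem~\ref{book}, and disjoint solid tori
$V=\{\rho\le\rho_*\}$ around the components of $K$ as in \eqref{normal}. Patch
$\alpha$ with the forms $dt$ to get a 1-form $\gamma$ on $M$ with $\gamma(R)>0$
and $\gamma=dt$ on each $V$. On $M\times[0,\epsilon]$, with second coordinate
$s$, put
\[
\Omega=d(\alpha+s\gamma).
\]
At $s=0$ we have $\Omega^2=2\,ds\wedge\gamma\wedge d\alpha$. So for small
$\epsilon<\rho_*$ the form $\Omega$ is symplectic, and the primitive
$\alpha+s\gamma$ makes $M\times\{0\}$ a concave end. For small $\epsilon$ we
also have $d\theta\wedge\Omega>0$ on $(M\setminus K)\times\{\epsilon\}$, since
$d\gamma=0$ near $K$.

On $V\times[0,\epsilon]$ use the coordinates $v=s-q\rho$, $t$ and
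$w'=we^{iqt}$. The $w'$-plane has polar coordinates $(\rho,\theta)$, and
\[
\Omega=d\rho\wedge d\varphi+ds\wedge dt=dv\wedge dt+d\rho\wedge d\theta .
\]
The part where $v>0$ is the region $\{v>0,\ q\rho\le\epsilon-v\}$, which misses
$M\times\{0\}$ and $\partial V\times[0,\epsilon]$. Let $\Sigma$ be a compact
surface of genus 3 with one boundary circle. Give it collar coordinates
$(v,t)$, with $v\ge\epsilon/2$ and $\partial\Sigma=\{v=\epsilon/2\}$. Extend
$dv\wedge dt$ from a thin collar to an area form $\omega_\Sigma$, and
$\epsilon-v$ to a positive function $\ell$ on $\Sigma$. Now remove
$\{v>\epsilon/2\}$ from each $V\times[0,\epsilon]$, and glue in a copy of
\[
\{q\rho\le\ell\}\subset
(\Sigma\times\C,\ \omega_\Sigma+d\rho\wedge d\theta).
\]
The forms and the boundaries fit smoothly. This defines $(W,\Omega)$.

The upper boundary $Y$ is obtained from $M\times\{\epsilon\}$ by replacing a
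solid torus around each component of $K$ with
$\{q\rho=\ell\}\cong\Sigma\times S^1$. The function $\theta$ extends over $Y$,
and $d\theta\wedge\Omega$ is nowhere zero on $Y$. So $\theta$ is a fibration
with symplectic fibers. The fibers are connected, because $Y$ is connected and
there are sections $\{\mathrm{pt}\}\times S^1$. They contain $\Sigma$, so their
genus is at least 3.

Outside the copies of $\Sigma\times S^1$ the form $\Omega|_Y$ is exact. Its
Poincar\'e dual is therefore a sum of classes
$a_j[\{\mathrm{pt}\}\times S^1]+c_j$, one for each copy, with $a_j\in\R$ and
$c_j\in H_1(\Sigma;\R)$. On $\Sigma\times S^1$ we have
$\Omega=\omega_\Sigma+q^{-1}d\ell\wedge d\theta$, which integrates to zero over
$c\times S^1$ for every loop $c\subset\Sigma$. Hence $c\cdot c_j=0$ for all
$c$. The intersection form of $\Sigma$ is nondegenerate, so $c_j=0$.
\end{proof}

\begin{lem}\label{bundles}
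Let $(Y,\omega)$ be a marked fibration, with either orientation, and let
$m\ge1$. There is a compact symplectic manifold $(Z,\Omega)$ with
$\partial Z=Y$, $\Omega|_Y=\omega$ and $b_2^+(Z)\ge m$.
\end{lem}

\begin{proof}
The sections mark points on the fiber $P$, which we orient by $\omega$. By (B),
the monodromy is a product of commutators, up to isotopy fixing these points.
So the bundle and its sections extend to a bundle $\pi\colon Z\to S$ with
sections, where $S$ is a compact surface with one boundary circle and one
handle for each commutator. Orient $S$ so that $\partial Z=Y$. By including $m$
trivial commutators, we make $Z$ a product over $m$ disjoint one-holed tori.
Over each of these, products of curves in the base and the fiber give two tori
of square zero meeting transversely in one point. Hence $b_2^+(Z)\ge m$.

The class $[\omega]$ extends over $Z$, as the dual of a combination of the
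extended sections. So $\omega$ extends to a closed 2-form $\widehat\omega$,
which is positive on the fibers over a collar $U_0$ of $\partial S$. We finish
with Thurston's argument \cite{Th}. Cover the rest of $S$ by open disks
$U_1,\dots,U_l$ in its interior. On $\pi^{-1}(U_j)\cong U_j\times P$, choose
$\lambda_j$ so that $\widehat\omega+d\lambda_j$ is the pullback of a positive
area form on $P$. Put $\lambda_0=0$. For a subordinate partition of unity
$\{\chi_j\}$ and a positive area form $\omega_S$ on $S$, let
\[
\Omega=\widehat\omega+d\sum_j(\chi_j\circ\pi)\lambda_j+L\,\pi^*\omega_S .
\]
This form is closed and restricts to $\omega$ on $Y$. On each fiber it is the
positive form $\sum_j\chi_j(\widehat\omega+d\lambda_j)$. So $\Omega^2>0$ when
the constant $L$ is large.
\end{proof}

To prove Theorem~\ref{caps}, take $W$ from Lemma~\ref{handles}, and take $Z$
with boundary $-Y$ from Lemma~\ref{bundles}. By (A) they glue to a concave
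filling of $(M,\xi)$ with $b_2^+\ge m$. Since $m$ is arbitrary and blowing up
or down preserves $b_2^+$, the theorem follows.

\begin{thebibliography}{99}

\bibitem{ABHS} A.~Abbondandolo, B.~Bramham, U.~Hryniewicz and P.~Salom\~ao,
\emph{Sharp systolic inequalities for Reeb flows on the three-sphere},
Invent. Math. \textbf{211} (2018), 687--778.

\bibitem{AGZ} P.~Albers, H.~Geiges and K.~Zehmisch, \emph{Pseudorotations of
the 2-disc and Reeb flows on the 3-sphere}, arXiv:1804.07129.

\bibitem{CDHR} V.~Colin, P.~Dehornoy, U.~Hryniewicz and A.~Rechtman,
\emph{Generic properties of 3-dimensional Reeb flows: Birkhoff sections and
entropy}, arXiv:2202.01506.

\bibitem{CE} J.~Conway and J.~Etnyre, \emph{Contact surgery and symplectic
caps}, arXiv:1811.00387.

\bibitem{DG} F.~Ding and H.~Geiges, \emph{A Legendrian surgery presentation of
contact 3-manifolds}, Math. Proc. Cambridge Philos. Soc. \textbf{136} (2004),
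583--598.

\bibitem{El} Y.~Eliashberg, \emph{A few remarks about symplectic filling},
Geom. Topol. \textbf{8} (2004), 277--293.

\bibitem{EH} J.~Etnyre and K.~Honda, \emph{On symplectic cobordisms},
Math. Ann. \textbf{323} (2002), 31--39.

\bibitem{EMM} J.~Etnyre, H.~Min and A.~Mukherjee, \emph{On 3-manifolds that are
boundaries of exotic 4-manifolds}, arXiv:1901.07964.

\bibitem{FM} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups},
Princeton University Press, 2012.

\bibitem{Gay} D.~Gay, \emph{Explicit concave fillings of contact
three-manifolds}, Math. Proc. Cambridge Philos. Soc. \textbf{133} (2002),
431--441.

\bibitem{Ge} H.~Geiges, \emph{An introduction to contact topology}, Cambridge
University Press, 2008.

\bibitem{Gi} E.~Giroux, \emph{G\'eom\'etrie de contact: de la dimension trois
vers les dimensions sup\'erieures}, Proceedings of the ICM (Beijing, 2002),
Vol.~II, 405--414.

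\bibitem{Go} M.~Gotay, \emph{On coisotropic imbeddings of presymplectic
manifolds}, Proc. Amer. Math. Soc. \textbf{84} (1982), 111--114.

\bibitem{KO} N.~Kasuya and T.~Oba, \emph{Every cusp singularity link admits
infinitely many strong symplectic fillings}, arXiv:2607.01991.

\bibitem{La} O.~Lazarev, \emph{Maximal contact and symplectic structures},
arXiv:1810.11728.

\bibitem{LM} P.~Lisca and G.~Mati\'c, \emph{Tight contact structures and
Seiberg--Witten invariants}, Invent. Math. \textbf{129} (1997), 509--525.

\bibitem{Sc} S.~Schwartzman, \emph{Asymptotic cycles}, Ann. of Math.
\textbf{66} (1957), 270--284.

\bibitem{Th} W.~Thurston, \emph{Some simple examples of symplectic manifolds},
Proc. Amer. Math. Soc. \textbf{55} (1976), 467--468.

\bibitem{Ti} D.~Tischler, \emph{On fibering certain foliated manifolds over
$S^1$}, Topology \textbf{9} (1970), 153--154.

\bibitem{We} C.~Wendl, \emph{Non-exact symplectic cobordisms between contact
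3-manifolds}, J. Differential Geom. \textbf{95} (2013), 121--182.

\end{thebibliography}

\end{document}
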